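\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\q{\mathfrak{q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\T{\mathcal{T}}
\def\F{\mathbf{F}}
\def\Vol{\mathrm{Vol}}
\def\CS{\mathrm{CS}}
\def\sh{\mathrm{sh}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[The phase of Reidemeister torsion and the Zograf product]
{The phase of Reidemeister torsion and the Zograf product for complete and incomplete hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Park's formula for the Reidemeister torsion of a hyperbolic 3-manifold without absolute values and for every nontrivial symmetric power of the holonomy. We show that the Zograf product in his conjectured extension to the deformation space diverges, and that the conjecture is true for an explicit regularization of this product.
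\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to express the Reidemeister torsion of a hyperbolic 3-manifold, including its phase, through the complex volume and the Zograf infinite product, and to continue this expression to incomplete hyperbolic structures. This removes the absolute values from the main theorems of Park \cite{P2}, covers the two representations left out there, and settles the two conjectures of that paper.

Let $M_0$ be a complete oriented hyperbolic 3-manifold of finite volume with $h\geq0$ cusps. For an integer $k\geq1$ we put
\[
n=\frac k2+1,\qquad B=n^2-n+\frac16=\frac{3k^2+6k+2}{12},\qquad
\kappa=\begin{cases}12&k\text{ even},\\24&k\text{ odd}.\end{cases}
\]
Three invariants enter the statement. The first is the complex volume $\V(M_0)=\Vol(M_0)+2\pi^2i\,\CS(M_0)$, defined modulo $\pi^2i\Z$. The number $\exp(\kappa B\V(M_0)/\pi)$ is well defined.

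The second is the Reidemeister torsion $\T(M_0,\rho^k)\in\C^*/\{\pm1\}$ of the $k$-th symmetric power of a lift $\rho$ of the holonomy to $\mathrm{SL}(2,\C)$, with the conventions of \cite{P2}. Choose a basis $(m_i,l_i)$ of the homology of the $i$-th cusp torus $T_i$ whose modulus $\tau_i$ lies in the upper half plane. For even $k$ the torsion is taken in the homology basis determined by the $m_i$. For odd $k$ we assume, as in \cite{P2}, that the spin structure is acyclic, and we choose the bases so that $\operatorname{tr}\rho(m_i)=-2$ and $\operatorname{tr}\rho(l_i)=2$.

The third is the Zograf product. For a loxodromic matrix $A$ let $y(A)$ be its eigenvalue of modulus less than $1$. Write $y_\gamma=\q_\gamma^{1/2}=y(\rho(\gamma))$ and $|\q_\gamma|=e^{-\ell_\gamma}$, and set
\[
F_n(M_0,s)=\prod_{[\gamma]}\ \prod_{m=n,n+1,\dots}\big(1-\q_\gamma^me^{-s\ell_\gamma}\big),\qquad \Re s>2-n,
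\]
where $[\gamma]$ runs through the primitive loxodromic conjugacy classes. We put $F_n(M_0)=F_n(M_0,0)$. For $k\geq3$ this is an absolutely convergent product, and for $k=1,2$ it is defined by analytic continuation. Finally, the cusps contribute through
\[
\Theta_k(\tau)=\eta(\tau)^2\quad(k\text{ even}),\qquad
\Theta_k(\tau)=\frac{\theta_{01}(0,\tau)}{\eta(\tau)}=\frac{\eta(\tau/2)^2}{\eta(\tau)^2}\quad(k\text{ odd}).
\]

\begin{theorem}\label{t:main}
For every $k\geq1$ the function $F_n(M_0,s)$ continues holomorphically to $\Re s>-k/2$, and
\begin{equation}\label{e:main}
\Big(\T(M_0,\rho^k)\prod_{i=1}^h\Theta_k(\tau_i)\Big)^{-\kappa}
=\exp\Big(\frac{\kappa B}{\pi}\V(M_0)\Big)F_n(M_0)^{\kappa}.
\end{equation}
\end{theorem}

Park \cite{P2} proved that the two sides have the same modulus when $k\geq3$. For closed manifolds he had obtained in \cite{P1} a complex identity with two further factors, a combination of eta invariants and the torsion of a generalized kernel; see also \cite{P3}. The latter factor is also present in M\"uller's theorem \cite{Mu21}. We show that neither affects the phase in \eqref{e:main}. The cases $k=1,2$ are the standard and the adjoint representation. Since $F_n\to1$ as $n\to\infty$, the theorem gives
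\[
\lim_{k\to\infty,\ k\text{ even}}\T(M_0,\rho^k)^{-12}\,e^{-(3k^2+6k+2)\V(M_0)/\pi}=\prod_{i=1}^h\eta(\tau_i)^{24}.
\]
This is a complex form of the volume asymptotics of M\"uller \cite{Mu12} and of Menal-Ferrer and Porti \cite{MFP}. Whether such asymptotics detect the Chern--Simons invariant is asked in \cite{Aso}.

Now let $h\geq1$, and let $M_u$ be the hyperbolic structure given by a point $u$ of Thurston's deformation space. Conjecture 1.2 of \cite{P2}, and its counterpart for odd $k$ at the end of that paper, assert that for $k\geq3$ the identity \eqref{e:main} persists near $u=0$ up to a constant of modulus $1$. There $F_n(M_u)$ means the product over the same classes $[\gamma]$, with $\q_\gamma$ computed from the deformed holonomy $\rho_u$. This definition has to be changed.

\begin{proposition}\label{p:fail}
{\rm(a)} For every $u\neq0$ close to the origin, infinitely many of the factors $\prod_{m\geq n}(1-\q_\gamma(u)^m)$ stay at a fixed distance from $1$. Thus their product diverges.

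{\rm(b)} Let $h=1$. For infinitely many even $k$, replacing $(m_1,l_1)$ by $(m_1+l_1,l_1)$ multiplies $\T(M_u,\rho_u^k)^{-12}\eta(\tau_1(u))^{-24}$ by a nonconstant function. Thus the conjecture fails for any definition of $F_n(M_u)$ that depends on $M_u$ alone.
\end{proposition}

The divergence in (a) comes from geodesics that wind many times around a cusp. In \eqref{e:def} we define a regularized product $\F_n(u)$ by replacing each sum over winding numbers with a contour integral, which equals that sum when $u=0$. It is built from eigenvalues of holonomy matrices only. For even $k$ it involves Eisenstein summation along $m_i$, which accounts for (b).

\begin{theorem}\label{t:def}
There is a neighborhood $V$ of the origin, independent of $k\geq3$, on which the series for $\log\F_n(u)$ converges absolutely and uniformly. We have $\F_n(0)=F_n(M_0)$. For all $u\in V$ the torsion $\T(M_u,\rho_u^k)$ is defined, and
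\begin{equation}\label{e:deformed}
\Big(\T(M_u,\rho_u^k)\prod_{i=1}^h\Theta_k(\tau_i(u))\Big)^{-\kappa}
=\exp\Big(\frac{\kappa B}{\pi}\V(M_u)\Big)\F_n(u)^{\kappa}.
\end{equation}
\end{theorem}

So both conjectures hold for the regularized product. Park's constant is $1$ for even $k$. It is $\pm1$ for odd $k$, and the sign can be changed by adding $\pi^2i$ to $\V$. We do not treat non-acyclic spin structures, nor a regularization at $u\neq0$ for $k=1,2$.

Section \ref{s:basic} collects known facts, and Section \ref{s:closed} treats closed manifolds. The regularized product is constructed in Section \ref{s:reg}. Section \ref{s:cusp} proves the results for $k\geq3$ by Dehn filling, following the strategy of \cite{MFP,P2}. Section \ref{s:low} deals with $k=1,2$.

\section{Basic materials}\label{s:basic}

\subsection{Deformation space and Dehn filling}
We refer to \cite{T,NZ}. Near the complete structure the deformation space has coordinates $u=(u_1,\dots,u_h)$. The logarithmic holonomies of $m_i$ and $l_i$ are $u_i$ and $v_i=\tau_i(u)u_i$, where $\tau_i(u)$ is holomorphic and $\tau_i(0)=\tau_i$. For $\lambda=am_i+bl_i$ in $\Lambda_i=\pi_1(T_i)$ put $\lambda(u)=a+b\tau_i(u)$ and $|\lambda|=\max(|a|,|b|)$.

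Choose base points $x_i\in T_i$ and frames of the flat bundle over them. A path $g$ between two base points then has a holonomy $\rho_u(g)\in\mathrm{SL}(2,\C)$. We can arrange that it is holomorphic in $u$ and that $\rho_u(\lambda)=\varepsilon(\lambda)E_i(\lambda(u))$ for $\lambda\in\Lambda_i$, where $\varepsilon(\lambda)=\pm1$ and
\[
E_i(z)=\begin{pmatrix}e^{u_iz/2}&\sh_i(z)\\0&e^{-u_iz/2}\end{pmatrix},\qquad
\sh_i(z)=\frac{2\sinh(u_iz/2)}{u_i}.
\]
We omit $i$ when the cusp is clear. If $u_i=0$ then $\sh_i(z)=z$. Otherwise the identity $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$ gives
\begin{equation}\label{e:sh}
|\sh_i(z)|\geq\tfrac2\pi\operatorname{dist}\big(z,(2\pi i/u_i)\Z\big).
\end{equation}

We call $u$ a \emph{filling point} if $p_iu_i+q_iv_i=2\pi i$ for all $i$, with coprime integers $p_i,q_i$. For odd $k$ we also require $p_i$ odd and $q_i$ even. Put $\omega_i=p_im_i+q_il_i$, so that $\omega_i(u)=2\pi i/u_i$, and write $qu=(q_1u_1,\dots,q_hu_h)$. All sufficiently long slopes occur, and $\rho_u^k$ descends to the representation $\rho^k$ of the closed hyperbolic manifold $M_\omega$ obtained by filling along the $\omega_i$. Choose integers with $p_is_i-q_ir_i=1$, with $r_i$ even if $k$ is odd. The $i$-th core geodesic is represented by $r_im_i+s_il_i$, so its multiplier satisfies
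\begin{equation}\label{e:core}
\q_i^m=e^{2\pi im\tilde\tau_i}\quad(m\in n+\Z),\qquad
\tilde\tau_i=\frac{r_i+s_i\tau_i(u)}{p_i+q_i\tau_i(u)}.
\end{equation}
Let $J_i=p_i+q_i\tau_i(u)$ for even $k$, and $J_i=1$ for odd $k$. Since $\eta^{24}$ is modular of weight $12$,
\begin{equation}\label{e:mod}
\Theta_k(\tilde\tau_i)^\kappa=J_i^\kappa\,\Theta_k(\tau_i(u))^\kappa .
\end{equation}

\subsection{Complex volume}
By Yoshida \cite{Y}, the complex volume extends to a holomorphic function $\V(M_u)$ near the origin, and at filling points
\begin{equation}\label{e:Y}
\exp\Big(\frac2\pi\V(M_\omega)\Big)=\exp\Big(\frac2\pi\V(M_u)\Big)\prod_i\q_i .
\end{equation}
This formula also fixes our sign convention for $\CS$.

\subsection{Reidemeister torsion}
Let $k$ be even. The element $E_i'(0)$ of $\mathfrak{sl}_2\cong\mathrm{Sym}^2\C^2$ gives a nonzero $\Lambda_i$-invariant vector $e_i=E_i'(0)^{k/2}\in\mathrm{Sym}^k\C^2$, holomorphic in $u$. The torsion $\T(M_u,\rho_u^k)$ is taken with respect to the classes $e_i\otimes m_i$ and $e_i\otimes T_i$, which are bases of $H_1$ and $H_2$ at $u=0$ \cite{MFP}. More generally, for $t\in\C^h$ let $D(u,t)$ be the inverse of the torsion obtained on replacing $m_i$ by
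\begin{equation}\label{e:class}
m_i+\frac{t_i}{2\pi i}\big(l_i-\tau_i(u)m_i\big)\in H_1(T_i,\C).
\end{equation}
For odd $k$ put $D(u,t)=\T(M_u,\rho^k_u)^{-1}$. In both cases set $D=0$ where the torsion is not defined. The sign of $D$ is fixed by a choice of ordered oriented cells.

\begin{lemma}\label{l:D}
$D$ is holomorphic on $V\times\C^h$, for a neighborhood $V$ independent of $k$.
\end{lemma}

\begin{proof}
Take the twisted chain complex of a compact core $\overline M$. For even $k$, adjoin generators in degrees $2$ and $3$ whose boundaries are the chosen cycles. The resulting complex $C_*$ has Euler characteristic $0$. It is acyclic exactly when the torsion is defined, and then it has the same torsion up to sign. For small $u$ the image of $\rho_u$ is Zariski dense, so $H_0(\overline M)$ and $H_3(\overline M,\partial\overline M)$ vanish with coefficients in every $\rho_u^k$. Hence $\partial_1$ is onto and $\partial_3$ is injective. Locally, $D$ is therefore the determinant of $\partial_2:C_2/\partial C_3\to\ker\partial_1$ in suitable holomorphic frames.
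\end{proof}

At a filling point, $\omega_i$ is $p_i+q_i\tau_i(u)$ times the class \eqref{e:class} with $t=qu$. The surgery formula of \cite{MFP}, recalled in \cite[Sections 4 and 5]{P2}, thus reads
\begin{equation}\label{e:surg}
\T(M_\omega,\rho^k)^{-1}=\pm D(u,qu)\prod_iJ_i\prod_{\substack{0<m<n\\ m\in n+\Z}}\frac{\q_i^m}{(1-\q_i^m)^2}.
\end{equation}

\subsection{Zeta functions}\label{ss:zeta}
For a hyperbolic 3-manifold $M$ of finite volume, $\sum_{[\gamma]}e^{-\sigma\ell_\gamma}$ converges when $\sigma>2$. For $j\in\Z$ and $\Re s>1$ put
\[
Z_j(s)=\prod_{[\gamma]}\prod_{a,b\geq0}\Big(1-(y_\gamma/|y_\gamma|)^j\,\q_\gamma^a\,\bar\q_\gamma^{\,b}\,e^{-(s+1)\ell_\gamma}\Big).
\]
Let $R_k(s)=\prod_{[\gamma]}\det(1-\rho^k(\gamma)e^{-s\ell_\gamma})$ be the Ruelle zeta function. Comparing factors, we find
\begin{equation}\label{e:FZ}
F_n(M,s)=\frac{Z_{k+2}(s+n-1)}{Z_k(s+n)},\qquad
R_k(s)F_n(M,s)=\frac{Z_{-k}(s-n)}{Z_{-k-2}(s+1-n)} .
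\end{equation}

Suppose that $M$ is closed. Then $Z_j$ is meromorphic of finite order \cite{Fr}. For $j\geq3$ it is entire, and its zeros correspond to unitary principal series and lie on the imaginary axis \cite[Theorem 3.15]{BO}. For $j\geq1$ we have (\cite[Theorem 3.18]{BO}, \cite[Section 3]{Mu12})
\begin{equation}\label{e:FE}
Z_j(s)=e^{\nu\pi i\eta_j}\exp\Big(\frac{\Vol(M)}{\pi}\Big(\frac{s^3}3-\frac{j^2s}4\Big)\Big)Z_{-j}(-s).
\end{equation}
Here $\eta_j$ is the eta invariant of the Dirac operator twisted by $\mathrm{Sym}^{j-1}$ of the spinor bundle with its Levi-Civita connection. The universal sign $\nu$ depends only on orientation conventions, and we normalize $\eta_j$ so that $3\eta_2\equiv2\CS(M)$ modulo $\Z$ \cite{APS}. We shall deduce $\nu=1$ from \eqref{e:Y} in Section \ref{s:cusp}.

\section{Case of compact hyperbolic 3-manifolds}\label{s:closed}

\begin{theorem}\label{t:closed}
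For a closed hyperbolic 3-manifold $M$ and every $k\geq1$,
\[
\T(M,\rho^k)^{-\kappa}=\exp\Big(\frac{\kappa B}\pi\big(\Vol(M)+2\pi^2i\nu\,\CS(M)\big)\Big)F_n(M)^\kappa .
\]
\end{theorem}

\begin{proof}
By \eqref{e:FZ}, $F_n(M,s)$ is holomorphic and nonzero for $\Re s>-k/2$. Inserting \eqref{e:FE} into \eqref{e:FZ} gives, as in \cite{P1},
\[
R_k(0)=e^{\nu\pi i(\eta_{k+2}-\eta_k)}\,e^{-2B\Vol(M)/\pi}\,F_n(M)^{-2}.
\]
The theorem follows on raising this to the power $-\kappa/2$ and applying the next two lemmas.
\end{proof}

\begin{lemma}
$\exp\big(\frac\kappa2\pi i(\eta_{k+2}-\eta_k)\big)=\exp\big(2\pi i\kappa B\,\CS(M)\big)^{\pm1}$, with a sign independent of $M$ and $k$. More precisely, this sign is $+$ in the normalization $3\eta_2\equiv2\CS(M)$.
\end{lemma}

\begin{proof}
Let $W$ be a spin 4-manifold bounding $M$, with a metric that is a product near the boundary, and let $P$ be the integral of its first Pontryagin form. We have $\mathrm{ch}(\mathrm{Sym}^{j-1}S^+)=j-\frac{j^3-j}6c_2(S^+)$ and $-4\int_Wc_2(S^+)=P\pm2\chi(W)$. The index theorem of \cite{APS}, for the Dirac operator twisted by this bundle, gives
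\[
\eta_j\equiv2\Big(-\frac{jP}{24}+\frac{j^3-j}{24}\big(P\pm2\chi(W)\big)\Big)\equiv\frac{j^3-2j}{12}P\pmod\Z,
\]
because $6$ divides $j^3-j$. Hence $\eta_{k+2}-\eta_k\equiv2BP$ and $P\equiv3\eta_2\equiv2\CS(M)$ modulo $\Z$. Both $\kappa/2$ and $\kappa B$ are even integers, and the lemma follows.
\end{proof}

The lemma puts the factor $\exp(-2\pi i\nu\kappa B\,\CS(M))$ into $R_k(0)^{-\kappa/2}$, with $\nu$ as in \eqref{e:FE}. Only the universality of this sign matters. From now on, as in the statement of Theorem \ref{t:closed}, the letter $\nu$ denotes the resulting sign in front of $\CS(M)$, and this is the sign that will be shown to equal $1$.

\begin{lemma}
$R_k(0)=\pm\T(M,\rho^k)^2$.
\end{lemma}

\begin{proof}
On forms with values in the flat bundle of $\rho^k$, let $d^\sharp=\pm{*}d{*}$ be the codifferential coupled to the flat connection, and let $\Delta=(d+d^\sharp)^2$. The generalized kernel $\mathcal K$ of $\Delta$ is finite dimensional and acyclic for both $d$ and $d^\sharp$. Its Cappell--Miller torsion $\T_0$ \cite{CM} is, up to sign, the ratio of the torsions of these two differentials in a common basis. By \cite{P1} and \cite[Section 1]{Mu21},
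\[
R_k(0)=C\,\T(M,\rho^k)^2/\T_0
\]
with a real constant $C\neq0$. Moreover $|R_k(0)|=|\T(M,\rho^k)|^2$ by the theorems of Wotzke and M\"uller; see \cite[Section 1]{Mu12}. So it suffices to show that $\T_0$ is real. We do this by finding a real structure on $(\mathcal K,d,d^\sharp)$.

Write $M=\Gamma\backslash G/K$ with $G=\mathrm{SL}(2,\C)$ and $K=\mathrm{SU}(2)$. Let $K_1,K_2,K_3$ be a basis of $\mathfrak k$ with $[K_1,K_2]=K_3$ and cyclically, so that the $P_a=iK_a$ form an orthonormal basis of $\mathfrak p$. The space $\mathcal K$ is the direct sum, over the irreducible summands $\pi$ of $L^2(\Gamma\backslash G)$, of the generalized kernels $\mathcal K_\pi$ of $\Delta$ in
\[
\mathrm{Hom}_{\mathfrak k}(\wedge^*\mathfrak p,\ \pi\otimes\mathrm{Sym}^k\C^2).
\]
Here $d=\sum e(P_a)P_a$ and $d^\sharp=-\sum\iota(P_a)P_a$, where $e$ and $\iota$ are exterior and interior multiplication and $\mathfrak g$ acts diagonally on the tensor product.

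Consider the central elements $\Omega=\sum(P_a^2-K_a^2)$ and $\Omega'=\sum P_aK_a$. By Kuga's lemma $\Omega$ acts as $-\Delta$. By $\mathfrak k$-equivariance $\Omega'$ acts as $0$ in degree $0$. In degree $1$ we have $(\Omega'\phi)(P_b)=\sum_aP_a\phi([K_a,P_b])$, so $\Omega'=\pm{*}d$, and $({*}d)^3={*}d\,\Delta$. Thus $\Omega$ and $\Omega'$ are both nilpotent on $\mathcal K_\pi$ in degrees $0$ and $1$.

Suppose that $\mathcal K_\pi\neq0$. By the Hodge star it is nonzero in one of these two degrees. The Casimir elements of the two simple factors of $\mathfrak g_\C$ are multiples of $\Omega\pm2i\Omega'$. One factor acts trivially on the holomorphic representation $\mathrm{Sym}^k\C^2$, so its Casimir element acts on the tensor product by the scalar $\pi(\Omega)\pm2i\pi(\Omega')$. This scalar must vanish. Since $\pi$ is unitary, $\pi(\Omega)$ and $\pi(\Omega')$ are real, so both are zero.

Hence $\pi$ has trivial infinitesimal character. There are just two irreducible Harish-Chandra modules of $G$ with this property, the two composition factors of the bimodule $U(\mathfrak{sl}_2)/(\text{Casimir})$. Both are defined over $\R$ for the real form $\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$ of $\mathfrak g_\C$. So are the diagonal $\mathfrak k_\C$, the antidiagonal $\mathfrak p_\C$, the Killing form and $\mathrm{Sym}^k\C^2$. Writing $d$ and $d^\sharp$ in dual real bases of $\mathfrak p_\C$, we see that they are real operators, and so $\mathcal K_\pi$ is defined over $\R$ too.
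\end{proof}

\section{The Zograf product over the deformation space}\label{s:reg}

At a filling point, let $F_n^\circ(M_\omega)$ be $F_n(M_\omega)$ with the factors of the $2h$ oriented core geodesics removed. We include the point $u=0$ by writing $\omega=0$ and $F_n^\circ=F_n$. For $k\geq3$,
\begin{equation}\label{e:log}
-\log F_n^\circ(M_\omega)=\sum_{[\gamma]}\frac{w(\rho_u(\gamma))}{\mu(\gamma)},\qquad w(A)=\frac{y(A)^{k+2}}{1-y(A)^2}.
\end{equation}
The sum is now over all conjugacy classes of $\Gamma_\omega=\pi_1(M_\omega)$ that do not meet the image of any $\Lambda_i$, and $\gamma$ is the $\mu(\gamma)$-th power of a primitive element. We call these classes nonperipheral.

\subsection{Coding the closed geodesics}
We need a list of the nonperipheral classes that is uniform in $\omega$. For this we cone off the cusps, a device familiar from group theoretic Dehn filling \cite{FM,DGO}.

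Write disjoint cusp neighborhoods as $T_i\times(-\infty,1]$, with metric $dr^2+e^{2r}g_i$. On $(-2,0]$ replace $e^r$ by a smooth function $f$ with $f''>0$, equal to $e^r$ near $0$ and to $c_0\sinh(r+2)$ near $-2$, and discard $r\leq-2$. This is possible for small $c_0>0$. The new curvatures lie between $-f''/f$ and $-(f'/f)^2$, so the metric has curvature at most $-\delta<0$. Its completion $\widehat M$ is compact and has one new point, a \emph{tip}, for each cusp.

Let $X_\omega$ be the completion of the covering of $M_0$ with group $\Gamma_\omega$. It is simply connected, and $X_\omega/\Gamma_\omega=\widehat M$. Near a tip it is the hyperbolic cone over the flat plane or cylinder $\widetilde T_i/\Z\omega_i$ with metric $c_0^2g_i$. This link is CAT(1) if $\omega_i$ is zero or long. By the theorems of Berestovskii and Cartan--Hadamard \cite[II.3.14, II.4.1]{BH}, $X_\omega$ is CAT($-\delta$). A path formed by two radii at a tip is geodesic if and only if their directions are at distance at least $\pi$ in the link.

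Each nonperipheral $\gamma$ has a unique axis in $X_\omega$. Indeed, by cocompactness its translation length is the infimum of $d(x,\gamma'x)$ over the conjugates $\gamma'$, for a suitable point $x$. These distances are sums of lengths of smooth geodesics in $\widehat M$ that end at tips or at the image of $x$. There are only finitely many such geodesics of bounded length, because a smooth crossing of a region $r\leq0$ moves by less than $\pi$ in the link of $X_0$. So the infimum is attained. It is positive, because $\gamma$ has no fixed point.

A \emph{saddle connection} is an oriented smooth geodesic of $\widehat M$ from a tip to a tip. We regard it as a path between base points, by joining its first and last points on the tori $r=0$ to the $x_i$ along shortest arcs. An axis projects either to a smooth closed geodesic or to a cyclic sequence of saddle connections. Between consecutive saddle connections lies a \emph{junction} $\lambda\in\Lambda_i/\Z\omega_i$. The corresponding displacement in the link is $\lambda$ plus a bounded vector that depends only on the two saddle connections.

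Fix a large integer $N$, and assume that the $\omega_i$ are zero or much longer than $N$. Call a junction \emph{short} if it has a representative with $|\lambda|\leq N$, and \emph{long} otherwise. A long junction is always geodesic. Whether a short junction is geodesic does not depend on $\omega$. Define a \emph{block} to be a finite chain of saddle connections with short geodesic junctions, and let $\mathscr C$ be the set of closed geodesics without long junctions. The blocks and the set $\mathscr C$ are independent of $\omega$. The nonperipheral classes outside $\mathscr C$ correspond bijectively to the cyclic words $\lambda_1g_1\cdots\lambda_rg_r$, where the $g_j$ are blocks with matching ends and the $\lambda_j$ are arbitrary long junctions. Since $\mu$ is the order of the symmetry group of the cyclic word, \eqref{e:log} becomes
\begin{equation}\label{e:coded}
-\log F_n^\circ(M_\omega)=\sum_{\gamma\in\mathscr C}\frac{w(\rho_u(\gamma))}{\mu(\gamma)}
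+\sum_{r\geq1}\frac1r\sum_{g_1,\dots,g_r}\ \sum_{\lambda_1,\dots,\lambda_r\ \mathrm{long}}w\big(\rho_u(\lambda_1g_1\cdots\lambda_rg_r)\big).
\end{equation}

\subsection{The regularized product}
Let $\Pi_i$ be the parallelogram $\{a+b\tau_i(u):|a|,|b|\leq N+\frac12\}$. With Jacobi theta functions of modulus $\tau_i(u)$ and a parameter $|t_i|<1$, put
\[
K_i(z)=\frac{\theta_{11}'(z)}{\theta_{11}(z)}+t_iz\quad(k\text{ even}),\qquad
K_i(z)=\frac{\theta_{11}'(0)\,\theta_{01}(z)}{\theta_{01}(0)\,\theta_{11}(z)}\quad(k\text{ odd}).
\]
The poles of $K_i$ are the points $\lambda(u)$, and they are simple with residue $\varepsilon(\lambda)^k$. Our substitute for the sum over long junctions is
\[
S_z\phi=-\frac1{2\pi i}\int_{\partial\Pi_i}\phi(z)K_i(z)\,dz .
\]
For even $k$ and $t=0$, this functional sums the negative powers of $z$ over the lattice points outside $\Pi_i$ in Eisenstein's order, first along $m_i$. It treats a polynomial as if its sum over the whole lattice were zero. We define
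\begin{equation}\label{e:def}
\begin{split}
-\log\F_n(u,t)={}&\sum_{\gamma\in\mathscr C}\frac{w(\rho_u(\gamma))}{\mu(\gamma)}\\
&+\sum_{r\geq1}\frac1r\sum_{g_1,\dots,g_r}S_{z_1}\cdots S_{z_r}\,
w\big(E(z_1)\rho_u(g_1)\cdots E(z_r)\rho_u(g_r)\big)
\end{split}
\end{equation}
and $\F_n(u)=\F_n(u,0)$. Theorem \ref{t:def} will show that $\F_n(u)$ does not depend on $N$ or on the cone metric.

\begin{proposition}\label{p:reg}
For large $N$ there is a neighborhood $V$ of the origin such that, for all $k\geq3$, the series \eqref{e:def} converges absolutely and uniformly to a holomorphic function of $u\in V$ and $|t_i|<1$. Moreover $\F_n(0,t)=F_n(M_0)$, and $\F_n(u,qu)=F_n^\circ(M_\omega)$ at every filling point in $V$ with all $|q_iu_i|<1$.
\end{proposition}

The proof needs two estimates. In this section $C$ denotes constants independent of $N$ and $k$, while $V$ may depend on $N$. For a block $g$ write $\rho_u(g)=\left(\begin{smallmatrix}a_g&b_g\\c_g&d_g\end{smallmatrix}\right)$. Distinct blocks lie in distinct nontrivial double cosets $\Lambda_ig\Lambda_j$, since geodesics in $X_0$ are unique. The convergence of Eisenstein series gives
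\begin{equation}\label{e:eis}
\sum_g|c_g(0)|^{-\sigma}<\infty\qquad(\sigma>4),
\end{equation}
even when the sum is over all nontrivial double cosets. In particular $|c_g(0)|\geq1/C$.

\begin{lemma}\label{l:block}
For $u\in V$, every block $g$ and every $\gamma\in\mathscr C$,
\[
|a_g|,|d_g|\leq C|c_g|,\qquad |c_g(u)|\geq C^{-1}|c_g(0)|^{9/10},\qquad |y_\gamma(u)|\leq|y_\gamma(0)|^{9/10}.
\]
\end{lemma}

\begin{proof}
The space $X_0$ is obtained from $\mathbf H^3$ by replacing the horoballs $r\leq0$ with convex balls of radius $2$. Its geodesics are therefore uniform electric quasi-geodesics without backtracking in the sense of Farb. His bounded penetration property \cite[Section 4]{Fa} compares such a path with the hyperbolic geodesic having the same endpoints. If only one of them meets a horoball, its entry and exit points are at distance at most $C$. If both do, the two entry points are within $C$ of each other, and so are the two exit points.

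Apply this to a block, between the point $x$ where it leaves its first horoball and the point $x'$ where it enters its last. It follows that the common perpendicular $\beta_g$ of these two horoballs has its feet within $C$ of $x$ and $x'$. The block crosses each intermediate horoball with a displacement bounded in terms of $N$. So all $\beta_g$ project into one compact subset of $M_0$, depending on $N$. Applying the same argument to long pieces of axes, we may assume that this set also contains the hyperbolic geodesics of all $\gamma\in\mathscr C$.

On this compact set the hyperbolic metrics of $M_u$ converge smoothly to that of $M_0$. Under the developing map of $M_u$, all these geodesics become curves with geodesic curvature $o(1)$, and lengths change by a factor $1+o(1)$, uniformly as $u\to0$. A curve in $\mathbf H^3$ with curvature $o(1)$ and at most two corners of angle $o(1)$ is a $(1+o(1))$-quasi-geodesic, and it stays within $o(1)$ of a geodesic. This proves the last inequality.

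For a block, use the frame at its initial base point. The developed $\beta_g$ starts within $C$ of the point $o=(0,1)$ of the upper half space, pointing almost straight away from $\infty$. It ends within $C$ of $\rho_u(g)o$, pointing almost straight at $\rho_u(g)\infty$. Extend it by the rays to these two ideal points. The extended curve stays close to the vertical line over $\rho_u(g)\infty=a_g/c_g$, so $|a_g/c_g|\leq C$. By symmetry $|d_g/c_g|\leq C$. The signed distance from the horosphere of height $1$ to its image under $\rho_u(g)$ is $2\log|c_g(u)|$. It differs by at most $C$ from $(1+o(1))\operatorname{length}(\beta_g)$, and this gives the second inequality.
\end{proof}

\begin{lemma}\label{l:ping}
There is an $R$, independent of $N$, such that for $u\in V$ and $|\sh(z_j)|>R$ the matrix $A=E(z_1)\rho_u(g_1)\cdots E(z_r)\rho_u(g_r)$ is loxodromic and
\[
|y(A)|\leq\prod_{j=1}^r\frac2{|\sh(z_j)\,c_{g_j}(u)|}\leq2^{-r}.
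\]
In particular $y(A)$ is holomorphic in $(u,z_1,\dots,z_r)$ there.
\end{lemma}

\begin{proof}
By Lemma \ref{l:block} the entries of $\rho_u(g)/c_g$ are bounded. Also $|e^{\pm u_iz/2}|\leq1+|u_i\,\sh_i(z)|$. Hence
\[
E(z)\rho_u(g)=\sh(z)\,c_g\left[\begin{pmatrix}1&d_g/c_g\\0&0\end{pmatrix}+O(R^{-1}+|u|)\right].
\]
For large $R$ and small $V$, this matrix preserves the cone $\{|\xi_2|\leq|\xi_1|/4C\}\subset\C^2$, and on this cone it multiplies $|\xi_1|$ by at least $|\sh(z)c_g|/2\geq2$. By Brouwer's theorem $A$ has an eigenvector in the cone, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
On $\partial\Pi_i$ we have $|\sh_i|\geq N/C$ by \eqref{e:sh}, and $|K_i|\leq CN$ by quasi-periodicity. The length of $\partial\Pi_i$ is at most $CN$. Since $|w|\leq2|y|^5$ for $|y|\leq\frac12$, the two lemmas and \eqref{e:eis} with $\sigma=9/2$ bound the $r$-th term of \eqref{e:def} by $2(CN^{-3})^r$. The terms of the first sum are $O(e^{-9\ell_\gamma/4})$. This proves convergence for large $N$.

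Let $u$ be a filling point and $t=qu$. Let $\phi(z)$ be the function $w(\cdots)$ in \eqref{e:def}, viewed as a function of one $z_j$. By \eqref{e:sh} and Lemma \ref{l:ping}, it is holomorphic outside the interiors of the translates of $\Pi_i$ by $\Z\omega_i(u)$, and it is $O(|\sh_i(z)|^{-5})$. Translation by $\omega_i(u)=2\pi i/u_i$ changes the sign of $E_i$, so it multiplies $\phi$ by $(-1)^k$. It does the same to $K_i$. For odd $k$ this holds because $p_i$ is odd, and for even $k$ because
\[
K_i(z+\omega_i(u))-K_i(z)=-2\pi iq_i+q_iu_i\cdot2\pi i/u_i=0 .
\]
Thus $\phi K_i$ is defined on the cylinder $\C/\Z\omega_i(u)$ outside $\Pi_i$. It decays exponentially on the circles that lie midway between consecutive rows of poles. The residue theorem gives
\begin{equation}\label{e:res}
S_z\phi=\sum_{\lambda\ \mathrm{long}}\varepsilon(\lambda)^k\phi(\lambda(u)).
\end{equation}
For $u=0$ and any $t$ the same formula follows by integrating over large parallelograms, on which $\phi K_i=O(|z|^{-4})$. We apply \eqref{e:res} in each variable, as the product bound of Lemma \ref{l:ping} permits. Since $w(-A)=(-1)^kw(A)$, this turns \eqref{e:def} into \eqref{e:coded}.
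\end{proof}

\section{Case of hyperbolic 3-manifolds with cusps and $k\geq3$}\label{s:cusp}

Let $u$ be a filling point, and for the moment allow any $k\geq1$. With $m$ running through $n+\Z$, the number $\frac B2-\sum_{0<m<n}m$ equals $\frac1{12}$ for even $k$ and $-\frac1{24}$ for odd $k$. By \eqref{e:core},
\[
\q_i^{B/2}\prod_{0<m<n}\q_i^{-m}\prod_{m>0}(1-\q_i^m)^2=\Theta_k(\tilde\tau_i),
\]
where $\q_i^{B/2}=e^{\pi iB\tilde\tau_i}$. We substitute \eqref{e:Y}, \eqref{e:surg} and $F_n=F_n^\circ\prod_i\prod_{m\geq n}(1-\q_i^m)^2$ into Theorem \ref{t:closed} for $M_\omega$. The factors $J_i$ cancel by \eqref{e:mod}, and we obtain
\begin{equation}\label{e:fill}
\frac{D(u,qu)^\kappa}{\prod_i\Theta_k(\tau_i(u))^{\kappa}}
=e^{2\pi i(\nu-1)\kappa B\,\CS(M_\omega)}\exp\Big(\frac{\kappa B}\pi\V(M_u)\Big)F_n^\circ(M_\omega)^\kappa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:def}]
Take $V$ connected. By Lemma \ref{l:D} and Proposition \ref{p:reg}, the function
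\[
H(u,t)=D(u,t)^\kappa\prod_i\Theta_k(\tau_i(u))^{-\kappa}\exp\Big(-\frac{\kappa B}\pi\V(M_u)\Big)\F_n(u,t)^{-\kappa}
\]
is holomorphic. At filling points, $H(u,qu)=e^{2\pi i(\nu-1)\kappa B\,\CS(M_\omega)}$.

We first determine the universal sign $\nu$ of Theorem \ref{t:closed}. Take a manifold with one cusp and $k=4$, so that $\kappa B=74$. Let $q=3$ and $p\to\infty$. Then $(u,qu)\to0$ and $\tilde\tau-s/3\to0$, where $ps\equiv1$ modulo $3$. If $\nu=-1$, then \eqref{e:Y} shows that $H(u,qu)$ is asymptotic to a nonzero constant times $e^{-2\pi i\cdot74s/3}$. This has different limits for $p\equiv1$ and $p\equiv2$, contradicting the continuity of $H$. Hence $\nu=1$, which completes the proof of Theorem \ref{t:main} for closed manifolds.

Return to $M_0$ and fix positive even integers $q_1,\dots,q_h$. The functions $\xi_i=u_i/(2\pi i-q_iv_i)$ are local coordinates at the origin. For all large $p_i\equiv1$ modulo $q_i$, the point $\xi=(1/p_1,\dots,1/p_h)$ is a filling point, and $H(u,qu)=1$ there. The identity theorem, applied in one variable at a time, gives $H(u,qu)=1$ for all $u$ near $0$.

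Each Taylor coefficient of $u\mapsto H(u,qu)-1$ is a polynomial in $q$. It vanishes whenever all $q_i$ are positive and even, so it vanishes identically. Taking $q=0$ gives $H(u,0)=1$ near the origin, and hence on $V$. In particular $D(u,0)\neq0$, so the torsion is defined on all of $V$ and \eqref{e:deformed} holds.
\end{proof}

Setting $u=0$ proves \eqref{e:main} for $k\geq3$. The continuation of $F_n(M_0,s)$ is proved in Section \ref{s:low}.

\begin{proof}[Proof of Proposition \ref{p:fail}]
(a) Suppose $u_i\neq0$. Fix a path $g$ coming from a geodesic of $X_0$ between two tips over the $i$-th cusp. For large $\lambda\in\Lambda_i$, the closed geodesic $\lambda g$ has exactly one junction of maximal size. So these classes are primitive, loxodromic in $M_0$, and distinct. With $x=u_i\lambda(u)$,
\[
\pm\operatorname{tr}\rho_u(\lambda g)=(a_g+c_g/u_i)e^{x/2}+(d_g-c_g/u_i)e^{-x/2},
\]
and the first coefficient is nonzero for small $u$. Every strip $L\leq\Re x\leq L+1$ contains infinitely many of the lattice points $x$. For a large fixed $L$, the corresponding eigenvalues $y$ lie in a compact subset of a small punctured disc about $0$. There the factor $1-y^{k+2}(1+O(y^2))$ is bounded away from $1$.

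(b) We drop the index $1$. The class $m+l$ is $1+\tau$ times the class \eqref{e:class} with $t=2\pi i/(1+\tau)$, and the new modulus is $\tau/(1+\tau)$. Since $D$ is affine in $t$, the multiplier in question is $\big(1+t\,\partial_t\log D(u,0)\big)^{12}$. Differentiating the identity $H(u,qu)=1$ at $q=0$ gives $\partial_t\log D(u,0)=\partial_t\log\F_n(u,0)$. By \eqref{e:def} and cyclic symmetry, this equals
\[
\sum_r\sum_{g_1,\dots,g_r}S_{z_2}\cdots S_{z_r}\frac1{2\pi i}\int_{\partial\Pi}z\,w(E(z)A)\,dz,\qquad
A=\rho_u(g_1)E(z_2)\cdots\rho_u(g_r).
\]
Its Taylor coefficients may be computed term by term. Let $c$ be the lower left entry of $A$ at $u=0$. Then $1/c=\lim_{z\to\infty}z\,y(E(z)A)$, which Lemma \ref{l:ping} bounds. Move the contour to $|z|=1/|u|$ and put $x=uz$. There $w=u^{k+2}(2c\sinh\frac x2)^{-k-2}(1+O(u))$. So the integral, divided by $2\pi i$, is
\[
\beta_k\,u^kc^{-k-2}+O(u^{k+1}),\qquad \beta_k=\operatorname*{Res}_{x=0}\ x\,(2\sinh\tfrac x2)^{-k-2}.
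\]
Substituting $\zeta=2\sinh\frac x2$ shows that $\beta_k$ is a nonzero multiple of the coefficient of $\zeta^{k+2}$ in $\operatorname{arcsinh}^2(\zeta/2)$, which is nonzero for even $k$. Applying \eqref{e:res} at $u=0$ in the remaining variables, we get
\[
\partial_t\log D(u,0)=\beta_k\,u^k\sum_gc_g(0)^{-k-2}+O(u^{k+1}),
\]
where $g$ runs through all nontrivial double cosets. The function $\sum_gc_g(0)^{-6}/(1-\zeta c_g(0)^{-2})$ has poles, so it is not a polynomial. Hence the sum over $g$ is nonzero for infinitely many even $k$.
\end{proof}

\section{Case of hyperbolic 3-manifolds with cusps and $k=1,2$}\label{s:low}

Here we must pass to the limit in \eqref{e:fill} outside the range of absolute convergence. Take $q_i=2$ and $p_i=p$ for all $i$, with $p$ running through the large powers of $3$. Then $|u_i|\asymp1/p$, and by \eqref{e:core} the cores have lengths $\ell_i\asymp p^{-2}$. Let $Z_{j,p}$ be the zeta function $Z_j$ of the filled manifold, and let $Z_{j,p}^\circ$ be obtained from it by removing the factors of the cores. From now on $N$ is fixed and constants are independent of $p$.

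\begin{proposition}\label{p:lim}
For $j\geq3$ the functions $\log Z_{j,p}^\circ$ converge locally uniformly on $\Re s>0$ to a holomorphic continuation of the function $\log Z_j$ of $M_0$. For every $j$ they converge to $\log Z_j$ on $\Re s\geq3/2$.
\end{proposition}

An analogous statement for degenerating surfaces is due to Schulze \cite{Sch}. For the meromorphic continuation of $Z_j$ by the trace formula, see Pfaff \cite{Pf}.

\begin{proof}
\emph{Step 1: on compact subsets of $\Re s\geq3/2$ we have $\log Z^\circ_{j,p}-\log Z_j=O(p^{-1/2})$.}
Both logarithms are given by sums of the form \eqref{e:coded}, with $w$ replaced by $(y/|y|)^j|y|^{2s+2}|1-y^2|^{-2}$. This function of $y$ is $O(|y|^5)$, and its gradient is $O(|y|^4)$. For $\gamma\in\mathscr C$ put $Y=|y_\gamma(0)|^{9/10}$. For a word put
\[
Y=\prod_aC\,|\lambda_a|^{-1}|c_{g_a}(0)|^{-9/10},
\]
using shortest representatives of the junctions. By \eqref{e:sh} and Lemmas \ref{l:block} and \ref{l:ping} we have $|y|\leq Y$. By \eqref{e:eis}, $\sum Y^5$ is bounded independently of $p$ if $N$ was chosen large. In particular $\log Z^\circ_{j,p}$ is uniformly bounded on the whole half plane $\Re s\geq3/2$.

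Words with some $|\lambda_a|>p^{1/2}$ contribute $O(p^{-3/2})$ to either sum. All other terms occur in both sums. For each of them, $y$ is holomorphic and bounded by $Y$ on a ball of radius $p^{-1/2}/C$ about the origin of the deformation space. The Schwarz lemma gives $|y(u)-y(0)|\leq Cp^{-1/2}Y$, and summing proves the claim.

\emph{Step 2: for $j\geq3$, on compact subsets of $\Re s>0$ we have $\log Z_{j,p}^\circ=O(\log p)$.}
Let $Q(s)$ be the product of the factors of the cores with $(a,b)\neq(0,0)$. It is holomorphic and nonzero for $\Re s>-2$, and
\[
\log Q(s)=-2\sum_i\sum_{\mu\geq1}\frac1\mu\,(y_i/|y_i|)^{j\mu}e^{-\mu(s+1)\ell_i}\big(|1-\q_i^\mu|^{-2}-1\big).
\]
For $\Re s\geq-3/2$ it follows that
\[
|Q'/Q|\leq6\sum_i\sum_{\mu\geq1}\ell_i\,e^{-\mu\ell_i/2}\,|1-\q_i^\mu|^{-2}.
\]
The terms with $\mu\ell_i>1$ sum to $O(1)$. For the others, let $\lambda_\mu\in\Lambda_i$ be a shortest representative of the $\mu$-th power of the core. By \eqref{e:sh},
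\[
2\geq|1-\q_i^\mu|=e^{-\mu\ell_i/2}\,|u_i\,\sh_i(\lambda_\mu(u))|\geq|\lambda_\mu|/Cp .
\]
The $\lambda_\mu$ are distinct, so these terms sum to at most $C\sum_{0<|\lambda|\leq Cp}|\lambda|^{-2}$. Thus $Q'/Q=O(\log p)$ on $\Re s\geq-3/2$.

The function $U=Z_{j,p}/Q$ is holomorphic for $\Re s>-2$. It equals $Z^\circ_{j,p}$ times the $2h$ factors with $a=b=0$, so $|U|\leq C$ on $\Re s\geq3/2$. We have $|Z_{j,p}(-\bar s)|=|Z_{-j,p}(-s)|$, and the volumes of the fillings are bounded. Hence \eqref{e:FE} and the bound on $Q'/Q$ give
\[
|U(s)|\leq p^Ce^{C(\Im s)^2}\qquad\text{for }\Re s=-3/2 .
\]
For each $p$ the function $U$ has finite order in the strip $|\Re s|\leq3/2$. The Phragm\'en--Lindel\"of principle, applied to $e^{Cs^2}U(s)$, shows that $|U|\leq p^C$ on compact subsets of $\Re s\geq-3/2$. On $\Re s>0$ the function $U$ has no zeros, and the logarithms of the $2h$ extra factors are $O(\log p)$. In particular $\log U=O(\log p)$ at each real point $s_0\geq3$. The Borel--Carath\'eodory inequality, on discs in $\Re s>0$ centered at such points, proves the claim.

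\emph{Step 3.} The difference $\log Z_{j,3p}^\circ-\log Z_{j,p}^\circ$ is $O(p^{-1/2})$ on $|s-s_0|\leq1$, and it is $O(\log p)$ on every larger closed concentric disc in $\Re s>0$. By Hadamard's three circles theorem, on each compact subset of $\Re s>0$ it is $O(p^{-\alpha})$ for some $\alpha>0$. These bounds are summable over the powers of $3$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
By Proposition \ref{p:lim} and \eqref{e:FZ}, for every $k\geq1$ the function $F_n(M_0,s)$ continues holomorphically to $\Re s>-k/2$, and
\[
F_n^\circ(M_\omega)=\frac{Z^\circ_{k+2,p}(k/2)}{Z^\circ_{k,p}(k/2+1)}\longrightarrow F_n(M_0).
\]
We let $p\to\infty$ in \eqref{e:fill}, where now $\nu=1$. Since $(u,qu)\to0$ and $D$ is continuous, we obtain \eqref{e:main}.
\end{proof}

\end{document}
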